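\documentclass{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{problem}[prop]{Problem}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stability of polycyclic groups in the rank metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elek and Grabowski proved that unitary matrices which almost commute in the rank metric are close to commuting matrices. They asked whether the defining relations of every polycyclic group are stable in the same sense. We determine exactly which virtually polycyclic groups are stable: those for which, in every quotient of every finite-index subgroup, the center meets the commutator subgroup in a finite group. For example, the lattices of Sol are stable, whereas a virtually nilpotent group is stable only if it is virtually abelian.

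The proof adapts the local-statistics approach of Becker, Lubotzky and Mosheiff from permutations to matrices. For every virtually polycyclic group, stable or not, we show that a unitary almost-solution is determined, up to conjugation and a perturbation of small rank, by the ranks of short elements of the group ring. Stability then becomes a question about prime ideals.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns unitary $n\times n$ matrices that satisfy a fixed system of relations up to errors of rank $o(n)$. We ask whether they can be changed by matrices of rank $o(n)$ so that the relations hold exactly. If this is always possible, the group presented by the relations is called \emph{stable} (see Definition \ref{def:stable}). Elek and Grabowski \cite{EG} proved that $\ZZ^d$ is stable. As perhaps the most interesting question beyond their reach, they asked whether polycyclic groups are stable. The analogous statement for permutations is true \cite{BLT}.

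Consider first the Heisenberg relations
\[
\{\mathsf{XY=ZYX},\ \mathsf{XZ=ZX},\ \mathsf{YZ=ZY}\}.
\]
Fix $\lambda\in\CC$ with $|\lambda|=1$ that is not a root of unity. Let $X=\diag(1,\lambda,\dots,\lambda^{n-1})$, let $Y$ be the cyclic shift, and let $Z=\lambda I$. The first relation fails in rank one and the others hold. In an exact solution, however, $Z$ cannot have the eigenvalue $\lambda$, as one sees by taking determinants on the eigenspace. So the Heisenberg group is not stable. On the other hand, we shall prove that the system
\[
\{\mathsf{XY=YX},\ \mathsf{TXT^{-1}=X^2Y},\ \mathsf{TYT^{-1}=XY}\}
\]
is stable, although both systems present groups of the form $\ZZ^2\rtimes\ZZ$.

The first example already answers the question of \cite{EG} in its literal form. Our main result is that the determinant obstruction is the only one, for all virtually polycyclic groups.

\begin{defn}
A group $\Gamma$ is \emph{stem-finite} if $Z(G)\cap[G,G]$ is finite for every quotient $G$ of every finite-index subgroup of $\Gamma$. Here $Z(G)$ is the center of $G$.
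\end{defn}

\begin{thm}[Main positive theorem]\label{thm:pos}
Every stem-finite virtually polycyclic group is stable. Moreover, the exact solution can be chosen to have the same size as the given matrices.
\end{thm}

\begin{thm}[Main negative theorem]\label{thm:neg}
A virtually polycyclic group that is not stem-finite is not stable.
\end{thm}

The criterion is easy to apply. The following cases are checked in Appendix \ref{app}.

\begin{cor}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item A finitely generated virtually nilpotent group is stable if and only if it is virtually abelian.
\item For $M\in\GL_d(\ZZ)$, the group $\ZZ^d\rtimes_M\ZZ$ is stable if and only if every Jordan block of $M$ whose eigenvalue is a root of unity has size $1$.
\item There is a stable polycyclic group that contains the Heisenberg group.
\end{enumerate}
\end{cor}

\subsection{A framework for relations between matrices}

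Fix a finite presentation $\Gamma=\langle S\mid R\rangle$. For a tuple $A=(A_s)_{s\in S}$ of invertible matrices and a word $w$ over $S^{\pm}$, let $w(A)$ be the result of substituting $A$ into $w$. We extend this notation to complex linear combinations of words. A tuple $A\in\GL_n(\CC)^S$ is a \emph{$\delta$-solution} if $\rank(w(A)-I)\le\delta n$ for all $w\in R$. A $0$-solution is called a \emph{solution}. To compare matrices of different sizes, let $\widehat B$ denote the operator on $\CC^{\oplus\NN}$ obtained by padding $B$ with zeros.

\begin{defn}[\cite{EG}]\label{def:stable}
The group $\Gamma$ is \emph{stable} if for every $\eps>0$ there is $\delta>0$ with the following property. For every $n$ and every $\delta$-solution $A\in\U(n)^S$, there are $n'$ and a solution $B\in\GL_{n'}(\CC)^S$ such that $\rank(\widehat{A_s}-\widehat{B_s})\le\eps n$ for all $s\in S$.
\end{defn}

The input is unitary, but the output need not be. All our proofs apply to an arbitrary finite presentation.

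\subsection{Local statistics}

Becker, Lubotzky and Mosheiff \cite{BLM} showed that a system of relations between permutations is testable exactly when local statistics distinguish its solutions from the tuples far from all solutions. They also showed that this holds whenever the group is amenable, even if it is not stable. Their statistics record which short words fix a random point. We record instead the dimensions of the kernels of linear combinations of short words.

\begin{thm}\label{thm:stat}
Let $\Gamma$ be virtually polycyclic. For every $\eps>0$ there is $r\in\NN$ with the following property. Let $n\ge r$, and let $A,B\in\U(n)^S$ be $\frac1r$-solutions such that
\[
|\rank a(A)-\rank a(B)|\le n/r
\]
for every linear combination $a$ of words of length at most $r$. Then there is $g\in\GL_n(\CC)$ such that $\rank(gA_sg^{-1}-B_s)\le\eps n$ for all $s\in S$.
\end{thm}

This suggests a way to prove stability. One lists the statistics that can occur, and realizes each of them by exact solutions, built with no further reference to the input. We shall see that the limiting statistics amount to a probability distribution on the prime ideals of a group algebra of $\Gamma$. The statistics of a prime can be realized if it is an intersection of maximal ideals of finite codimension, and for a stem-finite group every prime is of this kind.

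\subsection{Overview}

Section \ref{sec:survey} discusses earlier work and remaining questions. Section \ref{sec:rings} passes to limits and states the four propositions behind our positive results. Theorem \ref{thm:neg} is proved in Section \ref{sec:neg}. In Section \ref{sec:pos} we deduce Theorems \ref{thm:pos} and \ref{thm:stat} from the propositions, which are proved in Sections \ref{sec:pure} and \ref{sec:primes}.

\section{Earlier work and further questions}\label{sec:survey}

\subsection{Earlier work}

\subsubsection{Permutations}
Arzhantseva and P\u aunescu \cite{AP} proved that abelian groups are stable in permutations. Becker, Lubotzky and Thom \cite{BLT} characterized the stable amenable groups through invariant random subgroups, and deduced that virtually polycyclic groups are stable in permutations. The fact that local statistics determine almost-solutions of an amenable group, which underlies \cite{BLT} and \cite{BLM}, comes from the theorems of Ornstein--Weiss \cite{OW} and Newman--Sohler \cite{NS}. In our setting, prime ideals take the place of ergodic invariant random subgroups.

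\subsubsection{The rank metric}
The closest result is the stability of $\ZZ^d$ \cite{EG}, proved there by growing balls around vectors and using the effective Nullstellensatz. Theorem \ref{thm:pos} contains it, with a different proof. The same paper shows that Abels' groups, which are solvable but not polycyclic, are not stable. We know of no earlier example of a stable polycyclic group that is not virtually abelian.

Bauer, Blachar and Greenfeld \cite{BBG} study rank-stability of algebras, with arbitrary matrices as input. They prove it for finite-dimensional algebras and give instability criteria. The Heisenberg example above is the multiplicative form of their trace obstruction for the Weyl algebra, and we make no claim of novelty for this mechanism.

\subsubsection{Tilings and rank functions}
Elek \cite{Elek} proposed ranks as the local statistics of modules, and studied representations over amenable division rings. Bachner \cite{Bachner} proved that the linear sofic representations of a finitely generated amenable algebra without zero divisors are all conjugate, using linear monotilings. Lemma \ref{lem:tile} is his tiling method, which rests on a lemma about locally linearly dependent operators \cite{Amitsur,BS}. Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL} described the Sylvester rank functions on Dedekind domains and on simple Noetherian rings. Lemma \ref{lem:regular} is a statement of the same kind, and its proof is modeled on the Jacobson density theorem.

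\subsection{Further questions}

Our positive results use ultraproducts and give no rate.

\begin{problem}
For a stem-finite virtually polycyclic group, how does $\delta$ depend on $\eps$ in Definition \ref{def:stable}?
\end{problem}

We also rely on the group algebra being Noetherian, which fails for Baumslag--Solitar groups, for instance.

\begin{problem}
Which finitely presented metabelian groups are stable?
\end{problem}

\section{The connection to ring theory}\label{sec:rings}

From now on $\Gamma=\langle S\mid R\rangle$ is virtually polycyclic. Every quotient of a subgroup of $\Gamma$ is finitely generated, residually finite and virtually torsion-free \cite{Segal}.

\subsection{Limit modules}

Fix a nonprincipal ultrafilter $\omega$ on $\NN$ and integers $n_j\to\infty$. ``Almost all $j$'' refers to $\omega$, and a sequence $(x_j)$ is \emph{null} if $\lim_\omega x_j/n_j=0$. Let $k$ be the ultrapower of $\CC$ along $\omega$. This is an algebraically closed field of characteristic zero. Put $\Lambda=k\Gamma$. An element $a\in\Lambda$ is represented by \emph{components} $a_j\in\CC\Gamma$ with a common finite support. Working over $k$ rather than $\CC$ will make our estimates uniform in the coefficients.

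A \emph{limit space} $V$ is a sequence of finite-dimensional Hilbert spaces $V_j$ with $\dim V_j=O(n_j)$. We write $\dim V=\lim_\omega\dim V_j/n_j$. A \emph{map} of limit spaces is a sequence of linear maps, modulo sequences of null rank. A \emph{subspace} $W$ is a sequence of subspaces $W_j\le V_j$. We write $W\subseteq W'$ if $\dim(W_j+W_j')-\dim W'_j$ is null, and we identify subspaces that contain each other. Thus $W=0$ if and only if $\dim W=0$.

Kernels, images, finite sums, finite intersections and orthogonal complements are defined termwise. They do not depend on representatives, and they obey the usual dimension formulas. A map with zero kernel between limit spaces of equal dimension is invertible. If $\dim V_j=\dim V_j'$ for all $j$, an invertible map $V\to V'$ can be represented by bijections.

The ring $\End(V)$ is a $k$-algebra. A \emph{limit module} over a $k$-algebra is a limit space $V$ with a unital homomorphism from that algebra to $\End(V)$. The algebra is $\Lambda$ unless stated otherwise. A sequence of $\delta_j$-solutions of sizes $O(n_j)$, with $\delta_j\to0$, defines a limit module.

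A limit module is \emph{unitary} if the adjoint of each $g\in\Gamma$ is $g^{-1}$. In that case, if $W$ is a submodule then so is $W^\perp$, and the orthogonal projection onto $W$ commutes with $\Lambda$.

We write $V\approx V'$ if for every $\eps>0$ there is an invertible map $\varphi\colon V\to V'$ with $\dim\im(\varphi s-s\varphi)\le\eps$ for all $s\in S$.

\subsection{Pure modules}

The word ``ideal'' means two-sided ideal. We use the following theorems of Hall and Goldie; see \cite[Chapters 1 and 2]{MR}.

\begin{fact}\label{fact:goldie}
The ring $\Lambda$ is left and right Noetherian. For a prime ideal $P$, the regular elements (non-zero-divisors) of $\Lambda/P$ satisfy the Ore conditions. Inverting them gives a ring $Q\cong M_N(D)$, where $D$ is a division algebra over $k$.
\end{fact}

For a left ideal $L$ of $\Lambda$, let $V[L]$ be the common kernel in $V$ of a finite generating set of $L$. It does not depend on the generating set, and it is a submodule if $L$ is an ideal.

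\begin{defn}
Let $P$ be a prime ideal of $\Lambda$. A limit module $V$ is \emph{$P$-pure} if $V[P]=V$ and $V[I]=0$ for every ideal $I\supsetneq P$.

An ideal of a group algebra over $k$ is \emph{good} if it is the intersection of the annihilators of a family of simple modules that are finite-dimensional over $k$.
\end{defn}

Allowing finite-dimensional semisimple modules gives the same notion of a good ideal.

\begin{prop}[Decomposition]\label{prop:dec}
A unitary limit module $V$ has pairwise orthogonal submodules $V_P$, indexed by the prime ideals of $\Lambda$, such that $V_P$ is $P$-pure, $\sum_P\dim V_P=\dim V$, and
\begin{equation}\label{eq:mult}
\dim V_P=\dim V[P]-\sup_{I\supsetneq P}\dim V[I],
\end{equation}
where $I$ ranges over ideals.
\end{prop}

\begin{prop}[Uniqueness]\label{prop:uniq}
If $V$ and $V'$ are $P$-pure limit modules with $\dim V=\dim V'$, then $V\approx V'$.
\end{prop}

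\begin{prop}[Realization]\label{prop:real}
Let $P$ be a good prime ideal of $\Lambda$, and let $v_j=O(n_j)$ be nonnegative integers. Then there are representations $\pi_j\colon\Gamma\to\GL_{v_j}(\CC)$ whose limit module is $P$-pure.
\end{prop}

\begin{prop}\label{prop:good}
If $\Gamma$ is stem-finite, then every prime ideal of $\Lambda$ is good.
\end{prop}

Unitarity is needed only in the first of these propositions.

\section{Proof of Theorem \ref{thm:neg}}\label{sec:neg}

Let $\Gamma_0\le\Gamma$ have finite index, and let $G=\Gamma_0/N$ be such that $Z(G)\cap[G,G]$ is infinite. This group is finitely generated and abelian, so it contains an element $z$ of infinite order. Let $H\lhd\Gamma_0$ be the preimage of $\langle z\rangle$. Fix $\lambda\in\CC$ with $|\lambda|=1$ that is not a root of unity. Let $\chi$ be the character of $H$ that factors through $\langle z\rangle$ and sends $z$ to $\lambda$. It is invariant under conjugation by $\Gamma_0$.

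We first show that no exact solution contains this character, and then build almost-solutions in which it has positive density.

\begin{lem}\label{lem:det}
If $\pi$ is a finite-dimensional complex representation of $\Gamma$ and $\pi(h)v=\chi(h)v$ for all $h\in H$, then $v=0$.
\end{lem}

\begin{proof}
The space $W$ of such vectors is $\Gamma_0$-invariant, and $N$ acts trivially on it. So $G$ acts on $W$. Since $z\in[G,G]$, its determinant $\lambda^{\dim W}$ equals $1$. Hence $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Let $\rho$ be the representation of $\Gamma$ induced from $\chi$. It has an orthonormal basis $(e_x)_{x\in\Gamma/H}$ such that $\rho(g)e_x$ is a unit multiple of $e_{gx}$. For $x\in\Gamma_0/H$ and $h\in H$ we have $\rho(h)e_x=\chi(h)e_x$.

Since $\Gamma$ is amenable, there is a sequence of nonempty finite sets $F\subseteq\Gamma/H$ with $|gF\setminus F|=o(|F|)$ for each $g\in\Gamma$. Put $n=|F|$. The group $\Gamma$ permutes the fibers of $\Gamma/H\to\Gamma/\Gamma_0$ transitively, so
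\[
|F\cap(\Gamma_0/H)|=(c+o(1))n,\qquad c=1/[\Gamma:\Gamma_0].
\]
For $s\in S$, define $A_s$ on $\CC^F\cong\CC^n$ by $A_se_x=\rho(s)e_x$ whenever $x,sx\in F$, and complete it to a monomial unitary matrix. For each fixed word $w$, we have $w(A)e_x=\rho(w)e_x$ for all but $o(n)$ points $x\in F$. Therefore $A$ is an $o(1)$-solution. Also, if $w_1,\dots,w_p$ are words representing generators of $H$, then
\[
W=\{v\in\CC^n\mid w_i(A)v=\chi(w_i)v\text{ for all }i\}
\]
has dimension at least $(c-o(1))n$.

Suppose that $B\in\GL_{n'}(\CC)^S$ is a solution with $\rank(\widehat{A_s}-\widehat{B_s})\le\eps n$ for all $s$. Comparing ranks gives $n'\ge(1-\eps)n$. So the space
\[
X=\{v\in\CC^n\cap\CC^{n'}\mid A_sv=B_sv\text{ for all }s\}
\]
has codimension at most $(|S|+1)\eps n$ in $\CC^n$. The space $X'=X\cap\bigcap_sA_sX$ has codimension at most $(|S|+1)^2\eps n$, and on $X'$ we have $A_s^{\pm1}=B_s^{\pm1}$. If $u(A)v\in X'$ for every proper suffix $u$ of $w_i$, including the empty one, then $w_i(A)v=w_i(B)v$. Hence these equalities hold for all $i$ on a subspace of codimension at most $C\eps n$, where $C=(|S|+1)^2\sum_i|w_i|$.

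Take $\eps=c/(2C)$. Far enough along the sequence, this subspace meets $W$ nontrivially, contradicting Lemma \ref{lem:det}. So no $\delta$ works for this $\eps$.
\end{proof}

\section{Proofs of Theorems \ref{thm:pos} and \ref{thm:stat}}\label{sec:pos}

Both proofs compare two limit modules one prime at a time. In this section we assume Propositions \ref{prop:dec}--\ref{prop:good}.

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Suppose that the statement fails for some $\eps$. For each $j$, take a counterexample $A^j,B^j$ with $r=j$ and size $n_j\ge j$. These sequences define unitary limit modules $V$ and $V'$ of dimension $1$. Each $a\in\Lambda$ has components supported on words of bounded length, so its kernels in $V$ and $V'$ have the same dimension.

Let $*$ be the conjugate-linear involution of $\Lambda$ with $g^*=g^{-1}$ for $g\in\Gamma$. If $a_1,\dots,a_q$ generate $I$ as a left ideal, then $V[I]$ is the kernel of $\sum_ia_i^*a_i$, and likewise for $V'$. Thus $\dim V[I]=\dim V'[I]$ for every ideal $I$. By \eqref{eq:mult} and Proposition \ref{prop:uniq}, $V_P\approx V_P'$ for every prime $P$.

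Choose $P_1,\dots,P_p$ with $\sum_i\dim V_{P_i}\ge1-\eps/4$. Take invertible maps $\varphi_i\colon V_{P_i}\to V'_{P_i}$ with $\dim\im(\varphi_is-s\varphi_i)\le\eps/(4p)$ for all $s\in S$, together with any invertible map between the remaining orthogonal summands. Their direct sum $\varphi$ satisfies $\dim\im(\varphi s-s\varphi)\le\eps/2$. Represent $\varphi$ by matrices $g_j\in\GL_{n_j}(\CC)$. For almost all $j$, the matrix $g_j$ satisfies the conclusion of the theorem, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Otherwise there are $\eps>0$ and $\frac1j$-solutions $A^j\in\U(n_j)^S$ such that no solution $B\in\GL_{n_j}(\CC)^S$ has $\rank(A^j_s-B_s)\le\eps n_j$ for all $s$. In particular $A^j$ is not a solution, so $n_j\ge j$. Let $V$ be the limit module.

Choose $P_1,\dots,P_p$ with $\sum_i\dim V_{P_i}\ge1-\eps/4$. Write $\CC^{n_j}=W_j^0\oplus\dots\oplus W_j^p$, an orthogonal sum in which $(W^i_j)_j$ represents $V_{P_i}$ for $i\ge1$. By Propositions \ref{prop:good} and \ref{prop:real}, for each $i\ge1$ there are representations $\pi_j^i$ of dimension $\dim W^i_j$ whose limit module $V^i$ is $P_i$-pure. By Proposition \ref{prop:uniq}, $V_{P_i}\approx V^i$.

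Let $\pi_j$ be the direct sum of $\pi_j^1,\dots,\pi_j^p$ and a trivial representation of dimension $\dim W_j^0$. As in the previous proof, there are $g_j\in\GL_{n_j}(\CC)$ such that $\rank(g_jA_s^j-\pi_j(s)g_j)\le\eps n_j$ for all $s$ and almost all $j$. The solution $B_s=g_j^{-1}\pi_j(s)g_j$ contradicts the choice of $A^j$.
\end{proof}

\section{Analysis of pure modules}\label{sec:pure}

\subsection{Proof of Proposition \ref{prop:dec}}

\begin{lem}\label{lem:join}
Let $\mathcal W$ be a nonempty family of submodules of a limit module, directed under inclusion. There is a submodule that contains every member of $\mathcal W$ and has dimension $d=\sup_{W\in\mathcal W}\dim W$.
\end{lem}

\begin{proof}
Take $W^1\subseteq W^2\subseteq\cdots$ in $\mathcal W$ with $\dim W^m\to d$, and choose nested representatives. Let $m(j)$ be the largest $m\le j$ such that
\[
|\dim W_j^l/n_j-\dim W^l|<1/l\quad\text{for all }l\le m,
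\]
and put $W_j=W_j^{m(j)}$, with $W^0_j=0$. Then $m(j)\to\infty$ along $\omega$. So $W=(W_j)$ has dimension $d$ and contains each $W^m$.

For $g\in\Gamma$ we have $\dim(W+gW)\le d+(d-\dim W^m)$ for all $m$, so $W$ is a submodule. For $W'\in\mathcal W$, directedness gives $\dim(W^m+W')\le d$. Hence $\dim(W+W')\le d+(d-\dim W^m)$ for all $m$, and $W'\subseteq W$.
\end{proof}

We call this submodule the \emph{join} of $\mathcal W$.

Fix a prime $P$. If $I,J\supsetneq P$ then $I\cap J\supsetneq P$, so the family $\{V[I]\}_{I\supsetneq P}$ is directed. Its join lies in $V[P]$. Let $V_P$ be the orthogonal complement of the join in $V[P]$. Then $V_P$ is $P$-pure and \eqref{eq:mult} holds.

Let $P\ne P'$ be primes, say with $P'\not\subseteq P$. The orthogonal projection of $V_{P'}$ to $V_P$ is killed by $P+P'\supsetneq P$, so it is zero. Thus the submodules $V_P$ are pairwise orthogonal.

Let $U$ be the orthogonal complement of the join of their finite sums. It remains to show that $U=0$. If not, take an ideal $P$ that is maximal subject to $U[P]\ne0$. It is a proper ideal, and it is prime. Indeed, if $I,J\supsetneq P$ and $IJ\subseteq P$, then each element of $J$ maps $U[P]$ into $U[I]=0$, which gives $U[P]\subseteq U[J]=0$.

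For $I\supsetneq P$, the orthogonal projection of $V[I]$ to $U[P]$ lies in $U[I]=0$. Hence $U[P]$ is orthogonal to every such $V[I]$, and so to their join. Therefore $U[P]\subseteq V_P\cap U=0$, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:uniq}}

Fix a prime $P$, and let $Q\cong M_N(D)$ be as in Fact \ref{fact:goldie}. We show that a $P$-pure module is a module over $Q$, that $D$ has almost invariant subspaces, and that every limit module over $D$ is tiled by such a subspace.

Purity is a condition on two-sided ideals only. The next lemma turns it into a statement about individual elements.

\begin{lem}\label{lem:regular}
Let $V$ be $P$-pure, and let $c\in\Lambda$ be regular modulo $P$. Then $c$ is invertible on $V$. Consequently, the action of $\Lambda/P$ extends to $Q$.
\end{lem}

\begin{proof}
Suppose that $c$ has a nonzero kernel. Take a left ideal $L\supseteq\Lambda c+P$ that is maximal subject to $W=V[L]\ne0$. Then every $b\in\Lambda\setminus L$ is injective on $W$. For $b\in\Lambda$, consider the left ideal $L_b=\{a\in\Lambda\mid ab\in L\}$.

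Call a sequence $b_1,\dots,b_m$ \emph{free} if $\bigcap_{l<i}L_{b_l}\not\subseteq L_{b_i}$ for every $i$, the empty intersection being $\Lambda$. Given such a sequence and an index $i$, take $a\in\bigcap_{l<i}L_{b_l}$ with $ab_i\notin L$. Then $a$ kills $b_lW$ for $l<i$, while $ab_i$ is injective on $W$. It follows that $\dim b_iW=\dim W$, and that the sum $b_1W+\dots+b_mW$ is direct. Thus $m\le\dim V/\dim W$.

Take a free sequence of maximal length. Then $I=\bigcap_{l\le m}L_{b_l}$ is contained in every $L_b$. So $I$ is the annihilator of the left module $\Lambda/L$. In particular, it is an ideal with $P\subseteq I\subseteq L$. Since $V[I]\supseteq W\ne0$, purity gives $I=P$.

By the left Ore condition, for each $l$ there is $c_l$, regular modulo $P$, with $c_lb_l\in\Lambda c+P\subseteq L$. The same condition provides a common left multiple $c'$ of $c_1,\dots,c_m$ modulo $P$ that is regular modulo $P$. Then $c'\in I=P$, which is absurd.
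\end{proof}

For a finite-dimensional subspace $F$ of a $k$-vector space and a linear operator $a$, put $\partial_aF=\dim_k(F+aF)/F$. Both $\partial_{a+b}F$ and $\partial_{ab}F$ are at most $\partial_aF+\partial_bF$. If $a$ is invertible, then $\partial_{a^{-1}}F=\partial_aF$.

\begin{lem}\label{lem:folner}
For every finite $K\subseteq D$ and $\eps>0$, there is a nonzero finite-dimensional $k$-subspace $F\subseteq D$ with $\sum_{a\in K}\partial_aF\le\eps\dim_kF$. Here $K$ acts by left multiplication.
\end{lem}

\begin{proof}
Let $M=D^N$ be the $Q$-module of column vectors. Call a subgroup $G\le\Gamma$ \emph{F\o lner} if there are nonzero finite-dimensional subspaces $F_m\subseteq M$ with $\partial_gF_m=o(\dim_kF_m)$ for each $g\in G$. The trivial subgroup is F\o lner. Suppose that $H\lhd G$ and that $H$ is F\o lner, with subspaces $F_m$.

If $G/H$ is finite, with transversal $T$, put $F_m'=\sum_{t\in T}tF_m$. For $g\in G$, write $gt=t'h_t$ with $t'\in T$ and $h_t\in H$. Then $\partial_gF'_m\le\sum_t\partial_{h_t}F_m$, so $G$ is F\o lner.

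If $G/H$ is infinite cyclic, generated by the image of $t$, put $F_m^{(l)}=\sum_{0\le i<l}t^iF_m$. Multiplication by $t$ maps $F_m^{(l)}/F_m^{(l-1)}$ onto $F_m^{(l+1)}/F_m^{(l)}$. Hence $\partial_tF_m^{(l)}\le\frac1l\dim_kF_m^{(l)}$. For $h\in H$ we have $\partial_hF_m^{(l)}\le\sum_{i<l}\partial_{t^{-i}ht^i}F_m$. Letting $l$ tend to infinity slowly with $m$ shows that $G$ is F\o lner.

By induction along a subnormal series, $\Gamma$ is F\o lner, say with subspaces $F_m$. The elements $q\in Q$ with $\partial_qF_m=o(\dim_kF_m)$ form a subalgebra. It contains $\Lambda/P$ and the inverses of its regular elements, so it is all of $Q$. In particular it contains the scalar matrices, which act on $D^N$ coordinatewise.

For a subspace $F\subseteq D^N$, let $F[i]\subseteq D$ consist of the $i$-th coordinates of those vectors of $F$ whose first $i-1$ coordinates vanish. Then $\dim_kF=\sum_i\dim_kF[i]$. For $a\in D$ we have $(F+aF)[i]\supseteq F[i]+aF[i]$, and so $\sum_i\partial_aF[i]\le\partial_aF$. Thus, for large $m$, one of the nonzero spaces $F_m[i]$ has the required property.
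\end{proof}

The following lemma is classical \cite{Amitsur,BS}. We include its short proof.

\begin{lem}\label{lem:sep}
Let $\mathcal T$ be an $f$-dimensional space of linear maps between finite-dimensional complex vector spaces. If every nonzero element of $\mathcal T$ has rank at least $f$, then $\dim\mathcal Tx=f$ for some vector $x$.
\end{lem}

\begin{proof}
Choose $x$ so that $p=\dim\mathcal Tx$ is maximal, and let $T_1x,\dots,T_px$ be a basis of $\mathcal Tx$, with $T_i\in\mathcal T$. If $p<f$, then some nonzero $T\in\mathcal T$ kills $x$. Since $\rank T>p$, there is $y$ with $Ty\notin\mathcal Tx$. For small $t\ne0$, the vectors $T_1(x+ty),\dots,T_p(x+ty)$ and $Ty=t^{-1}T(x+ty)$ are independent. This contradicts maximality.
\end{proof}

\begin{lem}[Tiling]\label{lem:tile}
Let $U$ be a limit module over $D$, and let $d_1,\dots,d_f\in D$ be linearly independent over $k$, with $f\ge1$. Then $U$ has a subspace $X$ such that the map
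\[
X^f\to U,\qquad(x_i)\mapsto\sum_id_ix_i,
\]
is invertible.
\end{lem}

\begin{proof}
Represent $d_i$ by operators $T_{i,j}$ on $U_j$. Let $\eta_j$ be the maximum of $\dim\ker\sum_ic_iT_{i,j}$ over nonzero $c\in\CC^f$. A choice of a maximizer for each $j$ defines a nonzero vector in $k^f$, and hence a nonzero element of $D$. This element is invertible on $U$, so $(\eta_j)$ is null.

Choose a longest sequence $x_1,\dots,x_m\in U_j$ for which the $fm$ vectors $T_{i,j}x_l$ are independent, and let $Z$ be their span. Each nontrivial combination $\sum_ic_iT_{i,j}$ induces a map $U_j\to U_j/Z$ of rank at least $\dim(U_j/Z)-\eta_j$. If $\dim(U_j/Z)\ge f+\eta_j$, Lemma \ref{lem:sep} would extend the sequence. So $\dim(U_j/Z)<f+\eta_j$, which is null. Take $X_j$ to be the span of $x_1,\dots,x_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniq}]
By Lemma \ref{lem:regular}, $V$ and $V'$ are limit modules over $M_N(D)$. The matrix units identify them with $U^N$ and $(U')^N$, where $U$ and $U'$ are limit modules over $D$ of equal dimension. Let $K\subseteq D$ be the set of entries of the images of the generators $s\in S$, and take $F$ from Lemma \ref{lem:folner}. The subspace
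\[
F^\circ=\{d\in F\mid ad\in F\text{ for all }a\in K\}
\]
has codimension at most $\eps\dim_kF$ in $F$.

Apply Lemma \ref{lem:tile} to a basis of $F$ that extends a basis of $F^\circ$. This gives identifications $U=F\otimes X$ and $U'=F\otimes X'$, and in particular $\dim X=\dim X'$. Choose an invertible map $\psi\colon X\to X'$, and put $\varphi=1\otimes\psi$.

On $F^\circ\otimes X$, each $a\in K$ acts by left multiplication on the first factor, and the same is true on $F^\circ\otimes X'$. So $\varphi a=a\varphi$ on $F^\circ\otimes X$. Hence $\varphi^{\oplus N}$ intertwines all the generators on a subspace of $V$ of codimension at most $\eps\dim V$. As $\eps$ was arbitrary, $V\approx V'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:real}}

Choose $g_1,g_2,\ldots\in\Gamma$ whose images form a basis of $\Lambda/P$. Let $E_m$ be the $k$-span of the first $m$ of them, or of all of them if there are fewer than $m$. Thus $E_m\cap P=0$.

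\begin{lem}\label{lem:generic}
For each $m$ there is a nonzero $\Lambda/P$-module $Y$, finite-dimensional over $k$, such that every submodule killed by a nonzero element of $E_m$ has dimension at most $\frac1m\dim_kY$.
\end{lem}

\begin{proof}
We choose finite-dimensional simple $\Lambda/P$-modules $Y_1,\dots,Y_{m^2}$ in turn. At step $l$, consider the nonzero subspaces of the form $E_m\cap\bigcap_{i\in J}\ann Y_i$ with $J\subseteq\{1,\dots,l-1\}$. Since $P$ is prime, the product of the ideals that they generate is not contained in $P$. Since $P$ is good, we can choose $Y_l$ that is not killed by this product. Then none of these subspaces kills $Y_l$.

If a nonzero $a\in E_m$ kills $Y_{l_1},\dots,Y_{l_p}$, where $l_1<\dots<l_p$, then
\[
E_m\supsetneq E_m\cap\ann Y_{l_1}\supsetneq E_m\cap\ann Y_{l_1}\cap\ann Y_{l_2}\supsetneq\cdots
\]
is a chain of $p+1$ nonzero subspaces. Therefore $p<m$.

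Let $Y=\bigoplus_lY_l^{t_l}$, where the $t_l\ge1$ are chosen so that all $m^2$ summands have the same dimension. A submodule killed by $a$ projects to zero in each simple summand that $a$ does not kill. The bound follows.
\end{proof}

Write $Y^m$ for this module. It is given by finitely many matrices over $k$, whose components are complex matrices. By \L o\'s's theorem, the following hold for almost all $j$.
\begin{enumerate}
\item The components define a complex representation $Y_j^m$ of $\Gamma$, of dimension $\dim_kY^m$.
\item It is killed by the components of a fixed finite generating set of $P$.
\item A subrepresentation killed by a nonzero complex combination of the group elements spanning $E_m$ has dimension at most $\frac1m\dim Y^m_j$.
\item $\dim Y_j^m\le n_j/m$.
\end{enumerate}
Let $m(j)$ be the largest $m\le j$ for which these conditions hold at $j$. It is defined for almost all $j$, and $m(j)\to\infty$ along $\omega$.

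Let $\pi_j$ be the direct sum of $\lfloor v_j/\dim Y_j^{m(j)}\rfloor$ copies of $Y_j^{m(j)}$ and a trivial representation, of total dimension $v_j$. (Take $\pi_j$ trivial if $m(j)$ is undefined.) The trivial part has null dimension by (4). So the limit module $V$ is killed by $P$, by (2).

Now let $I\supsetneq P$ be an ideal. It contains a nonzero element $a$ of some $E_m$. Let $b_1,\dots,b_q$ generate $I$ as a left ideal. Then $a$, and each $b_is$ with $s\in S^\pm$, is a left $\Lambda$-combination of $b_1,\dots,b_q$. For almost all $j$, these finitely many identities hold for the components in $\CC\Gamma$.

For such $j$, the common kernel of the operators $\pi_j(b_{i,j})$ is a subrepresentation of $\pi_j$ killed by $a_j$. For almost all $j$ we also have $a_j\ne0$ and $m(j)\ge m$. Apply (3) to the projections of this subrepresentation to the copies of $Y_j^{m(j)}$. We find that its dimension is at most $(v_j+n_j)/m(j)$, which is null. Hence $V[I]=0$, and $V$ is $P$-pure. \qed

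\section{Proof of Proposition \ref{prop:good}}\label{sec:primes}

We use two results on prime ideals of group algebras. For a group $G$, let $\Delta(G)$ be the subgroup of elements that have finitely many conjugates.

\begin{fact}[{Roseblade \cite[Theorems C1 and C2]{Roseblade}}]\label{fact:rose}
The group $\Gamma$ has a normal subgroup $\Gamma_1$ of finite index with the following property. Let $P_1$ be a prime ideal of $k\Gamma_1$, let $G=\Gamma_1/\{g\mid g-1\in P_1\}$, and let $P$ be the image of $P_1$ in $kG$. Then
\[
P=(P\cap k\Delta(G))\,kG.
\]
\end{fact}

Here $\Gamma_1$ is orbitally sound in the terminology of \cite{Roseblade}, a property that passes to quotients.

\begin{fact}[{Lorenz--Passman \cite{LP}; see \cite[\S\S14, 16]{Passman}}]\label{fact:LP}
Let $H\lhd G$ have finite index, and let $P$ be a prime ideal of $kG$. Then $P\cap kH$ is an intersection of finitely many prime ideals of $kH$, and $P$ is a minimal prime over $(P\cap kH)kG$.
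\end{fact}

\begin{lem}\label{lem:up}
In the setting of Fact \ref{fact:LP}, suppose that $G$ is virtually polycyclic and $P\cap kH$ is good. Then $P$ is good.
\end{lem}

\begin{proof}
Put $I=P\cap kH$ and $J=I\,kG$. Let $Y$ be a finite-dimensional simple $kH/I$-module. Since $I$ is $G$-invariant, the induced module $kG\otimes_{kH}Y$ is killed by $J$. This module is semisimple over $H$, and hence over $G$ by Maschke's averaging argument.

Write $a\in kG$ as $\sum_tta_t$, with $t$ running over a transversal of $H$ and $a_t\in kH$. Then $a(1\otimes y)=\sum_tt\otimes a_ty$. So if $a$ kills all these induced modules, then each $a_t$ lies in $I$. Thus $J$ is good.

Let $P,P_2,\dots,P_r$ be the minimal primes over $J$. There are finitely many because $kG$ is Noetherian. The annihilator of a simple $kG/J$-module is prime, so it contains one of them. Let $P'\supseteq P$ be the intersection of the annihilators of all finite-dimensional simple $kG/P$-modules. Then $P'P_2\cdots P_r$ kills every finite-dimensional simple $kG/J$-module, so it lies in $J\subseteq P$. Since no $P_i$ is contained in $P$, we get $P'=P$.
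\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
Intersections of good ideals are good. So by Fact \ref{fact:LP} and Lemma \ref{lem:up}, it suffices to treat prime ideals $P_1$ of $k\Gamma_1$. With $G$ and $P$ as in Fact \ref{fact:rose}, we have $k\Gamma_1/P_1=kG/P$. It is therefore enough to show that $P$ is good.

The group $\Delta=\Delta(G)$ is finitely generated, so its centralizer has finite index in $G$. Inside this centralizer choose a torsion-free subgroup $H$ that is normal and of finite index in $G$. Then $Z=H\cap\Delta$ is central in $H$. The group $H$ is a torsion-free quotient of a finite-index subgroup of $\Gamma$, so stem-finiteness gives
\begin{equation}\label{eq:stem}
Z\cap[H,H]=1.
\end{equation}

Put $\mathfrak a=P\cap kZ$. By Fact \ref{fact:rose}, an element of $kG$ lies in $P$ exactly when its part on each coset of $\Delta$ does. Hence $P\cap kH=\mathfrak a\,kH$. This ideal is semiprime by Fact \ref{fact:LP}, and $kZ$ is central in $kH$, so $\mathfrak a$ is a radical ideal of $kZ$. By Lemma \ref{lem:up}, it remains to show that $\mathfrak a\,kH$ is good.

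Let $a=\sum_ta_tt\in kH\setminus\mathfrak a\,kH$, where $a_t\in kZ$ and $t$ runs over a finite set of elements in distinct cosets of $Z$. Some $a_{t_0}$ lies outside $\mathfrak a$. By the Nullstellensatz, there is a character $\chi\colon Z\to k^\times$ whose linear extension kills $\mathfrak a$ but not $a_{t_0}$. By \eqref{eq:stem} and the divisibility of $k^\times$, it extends to a character $\tilde\chi$ of $H$.

Since $H/Z$ is residually finite, it has a finite quotient $\Phi$ in which the images $\bar t$ are distinct. The $kH$-module $\tilde\chi\otimes k\Phi$ is finite-dimensional and semisimple, and it is killed by $\mathfrak a\,kH$. The element $a$ sends $1\in k\Phi$ to
\[
\sum_t\chi(a_t)\tilde\chi(t)\,\bar t\ne0.
\]
So $\mathfrak a\,kH$ is good.
\end{proof}

\appendix
\section{Explicit stable and unstable groups}\label{app}

We prove Corollary \ref{cor:examples} by checking stem-finiteness.

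\subsection{Virtually nilpotent groups}
Let $G$ be finitely generated, with an abelian normal subgroup $A$ of finite index $m$. The transfer $G\to A$ kills $[G,G]$ and sends each $z\in Z(G)\cap A$ to $z^m$. So $Z(G)\cap[G,G]\cap A$ is a finitely generated abelian group of finite exponent, and $Z(G)\cap[G,G]$ is finite. Hence finitely generated virtually abelian groups are stem-finite.

Any other finitely generated virtually nilpotent group has a nonabelian torsion-free nilpotent subgroup $G$ of finite index. The last nontrivial term of its lower central series is an infinite subgroup of $Z(G)\cap[G,G]$.

\subsection{The groups $\ZZ^d\rtimes_M\ZZ$}
A finite-index subgroup has the form $L\rtimes\ZZ$, where $L\le\ZZ^d$ has finite index and the generator of $\ZZ$ acts as $M^m$ for some $m\ge1$. Its commutator subgroup is $(M^m-1)L$.

Suppose that all Jordan blocks of $M$ at roots of unity have size $1$. Then $M^m-1$ is invertible on $(M^m-1)\QQ^d$. So in every $M^m$-equivariant quotient of $(M^m-1)L$ the fixed subgroup is finite, and the group is stem-finite.

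Otherwise, some $M^m$ has a Jordan block of size at least $2$ at the eigenvalue $1$. The commutator subgroup of $(\ZZ^d\rtimes m\ZZ)/(M^m-1)^2\ZZ^d$ is then infinite and central.

\subsection{A stable group containing the Heisenberg group}
Let $u=1+\sqrt2$. Let $\Gamma$ be the group of upper triangular $3\times3$ matrices over $\ZZ[\sqrt2]$ with diagonal $(u^m,1,u^{-m})$, $m\in\ZZ$. It is polycyclic and contains the Heisenberg group.

Let $\Gamma_0\le\Gamma$ have finite index, let $U$ be its subgroup of unipotent matrices, and take $\tau\in\Gamma_0$ with diagonal $(u^m,1,u^{-m})$, $m\ne0$. Then $[\Gamma_0,\Gamma_0]\le U$. The group $U$ has a $\Gamma_0$-invariant series with two free abelian factors, on which $\tau$ acts as multiplication by $u^m$ and by $u^{2m}$. Neither action has the eigenvalue $1$ over $\QQ$. So in any quotient of $\Gamma_0$, no element of infinite order in the image of $U$ commutes with the image of $\tau$. Hence $\Gamma$ is stem-finite.

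\end{document}
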